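\documentclass{amsart}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\BH}{\mathcal B(H)}
\newcommand{\one}{\mathbf 1}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{The domain algebra without dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a separable Hilbert space. By a $CP$-semigroup we mean a family
$\phi_t$, $t\geq0$, of normal unital completely positive maps of $\BH$ such
that $\phi_0=\mathrm{id}$, $\phi_s\phi_t=\phi_{s+t}$, and every orbit
$t\mapsto\phi_t(A)$ is continuous in the weak operator topology. Write $\D$
for the domain of its generator. Arveson proved that
\[
\A=\{A\in\D:\ A^*A\in\D,\ AA^*\in\D\}
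\]
is a $*$-algebra, by estimating commutators in the Stinespring dilations of
the maps $\phi_t$.

We give a shorter proof, with no dilations. Applying $\phi_t$ to one positive
$2\times2$ matrix shows that a product of elements of $\A$ lies in $\D$ as soon
as its proper subproducts do, and the theorem follows by induction.

The proof is complete in section 1. In the other two sections we observe that
the theorem extends to semigroups of Schwarz maps but not to all positive
semigroups, and that the inequality behind the proof also gives Arveson's
result on the sign of the symbol of the generator.
\end{abstract}

\maketitle

\section{Products of elements of $\A$}

Fix a $CP$-semigroup $\phi$, and denote its difference quotients by
\[
L_t(A)=\frac1t\,(\phi_t(A)-A),\qquad A\in\BH,\quad t>0.
\]
Limits and integrals of operators are taken in the weak operator topology, and
``bounded'' means bounded in norm, uniformly in $t>0$.

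We begin with a classical fact about adjoint semigroups (see \cite{vN}). It is
also the starting point of \cite{Arv}, and for completeness we include the
argument given there, in condensed form.

\begin{lemma}
For $A\in\BH$, the operators $L_t(A)$ converge as $t\to0+$ if and only if they
are bounded.
\end{lemma}

\begin{proof}
Since $\|L_t(A)\|\leq2\|A\|/t$, boundedness can fail only along a sequence
$t_n\to0$. If $L_t(A)$ converges, the uniform boundedness principle rules this
out.

Conversely, if $L_t(A)$ is bounded, weak sequential compactness gives
$t_n\to0$ and $T\in\BH$ with $L_{t_n}(A)\to T$. For $s,t>0$,
\[
\int_0^s\phi_r(L_t(A))\,dr=\frac1t\int_0^t\phi_r(\phi_s(A)-A)\,dr,
\]
since both sides equal
$\frac1t\big(\int_0^{s+t}-\int_0^s-\int_0^t\big)\phi_r(A)\,dr$.
Let $t=t_n\to0$, using normality and dominated convergence on the left and
continuity in $r$ on the right. After division by $s$ we get
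\begin{equation}\label{mean}
\frac1s\int_0^s\phi_r(T)\,dr=L_s(A),
\end{equation}
so $L_s(A)\to T$ as $s\to0+$.
\end{proof}

\begin{definition}
The domain $\D$ consists of the operators $A$ described in Lemma 1, and the
generator is the map $L(A)=\lim_{t\to0+}L_t(A)$ on $\D$.
\end{definition}

Thus $\D$ is a linear space that contains $\one$ and is closed under adjoints.

\begin{theoremA}[Arveson]
The set $\A=\{A\in\D: A^*A,\,AA^*\in\D\}$ is a unital $*$-algebra, and it
contains every $*$-algebra that lies in $\D$.
\end{theoremA}

For the proof we compare $L_t$ on a product with $L_t$ on the shorter products
obtained by deleting one or both ends. For $X,B,Y\in\BH$, put
\begin{equation}\label{S}
S_t(X,B,Y)=L_t(X^*BY)-X^*L_t(BY)-L_t(X^*B)Y+X^*L_t(B)Y.
\end{equation}
This is conjugate linear in $X$, and linear in each of $B$ and $Y$.

\begin{lemma}
If $X,Y\in\A$, then $S_t(X,B,Y)$ is bounded for every $B\in\BH$.
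\end{lemma}

\begin{proof}
When $L_t=(\phi_t-\mathrm{id})/t$ is substituted in \eqref{S}, the four terms
coming from the identity map cancel. So for $Z\in\BH$ and $B\geq0$,
\begin{equation}\label{pos}
S_t(Z,B,Z)=\frac1t
\begin{pmatrix}\one&-Z^*\end{pmatrix}
\begin{pmatrix}\phi_t(Z^*BZ)&\phi_t(Z^*B)\\ \phi_t(BZ)&\phi_t(B)\end{pmatrix}
\begin{pmatrix}\one\\-Z\end{pmatrix}\geq0,
\end{equation}
because the middle factor is $\phi_t$ applied entrywise to the positive matrix
$(Z\ \ \one)^*B\,(Z\ \ \one)$.

By linearity we may assume $0\leq B\leq\one$. Let $Z_k=X+i^kY$ for
$k=0,1,2,3$. Using \eqref{pos} for $B$, $\one-B$ and $\one$ in turn, we obtain
\begin{align*}
0\leq S_t(Z_k,B,Z_k)\leq S_t(Z_k,\one,Z_k)
&\leq\sum_{j=0}^3S_t(Z_j,\one,Z_j)\\
&=4S_t(X,\one,X)+4S_t(Y,\one,Y).
\end{align*}
The last expression is bounded, since in it $L_t$ is applied only to
$\one,X,X^*,X^*X$ and $Y,Y^*,Y^*Y$, all of which lie in $\D$. Hence each
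$S_t(Z_k,B,Z_k)$ is bounded, and so is
$S_t(X,B,Y)=\frac14\sum_{k}i^{-k}S_t(Z_k,B,Z_k)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We claim that every product of $n$ elements of $\A$ lies in $\D$. This is clear
for $n=0$ (the empty product is $\one$) and for $n=1$. Since $\A^*=\A$, a
product of length $n\geq2$ can be written $X^*BY$, where $X,Y\in\A$ and $B$ is
a product of length $n-2$. By induction $BY$, $X^*B$ and $B$ lie in $\D$, so the
last three terms in \eqref{S} are bounded. The left side is bounded by Lemma 2.
Therefore $L_t(X^*BY)$ is bounded, and the claim follows from Lemma 1.

The unital $*$-algebra generated by $\A$ is thus contained in $\D$. But any
$*$-algebra contained in $\D$ is contained in $\A$, since along with $A$ it
contains $A^*A$ and $AA^*$. So $\A$ equals the unital $*$-algebra it generates.
\end{proof}

The inductive step did not require $B$ to be a product, so it gives a little
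more.

\begin{corollary}
If $X,Y\in\A$ and $B,\,XB,\,BY\in\D$, then $XBY\in\D$.
\end{corollary}

\begin{remark}
Defining the generator by strong-$*$ limits leads to the same $\D$, as noted in
\cite{Arv}. Indeed, the Schwarz inequality gives
\[
(\phi_r(T)-T)^*(\phi_r(T)-T)\leq
\phi_r(T^*T)-T^*\phi_r(T)-\phi_r(T^*)T+T^*T,
\]
and the right side tends weakly to $0$ with $r$. Hence $\phi_r(T)\to T$
strongly, and likewise for $T^*$. The averages \eqref{mean} therefore converge
in the strong-$*$ topology.
\end{remark}

\section{Weaker hypotheses, and an example}

Complete positivity entered the proof only in \eqref{pos}, and only for
$2\times2$ matrices. So the proof applies as it stands to $2$-positive maps,
which need not have Stinespring dilations. Here we ask how much further the
positivity assumption can be relaxed when the other assumptions on $\phi$ are
kept. Lemma 1 holds for all positive semigroups, since unital positive maps are
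contractions.

\begin{proposition}
Theorem A remains true if complete positivity is replaced by the Schwarz
inequality $\phi_t(Z)^*\phi_t(Z)\leq\phi_t(Z^*Z)$, $Z\in\BH$.
\end{proposition}

\begin{proof}
We have $tS_t(Z,\one,Z)\geq(\phi_t(Z)-Z)^*(\phi_t(Z)-Z)\geq0$, so the proof of
Lemma 2 is valid for $B=\one$. Hence $XY\in\D$ for all $X,Y\in\A$, and it follows
that $\A$ is a self-adjoint linear space.

Let $A\in\A$ be self-adjoint. A positive map on a commutative $C^*$-algebra is
completely positive \cite[Theorem 4]{St}, so Lemma 2 and the induction are valid
inside $C^*(\one,A)$. Thus all powers of $A$ lie in $\D$, and $A^2\in\A$.
The self-adjoint part of $\A$ is therefore closed under
$A\circ B=AB+BA=(A+B)^2-A^2-B^2$, and so it also contains
\[
2AB^2A=A\circ(A\circ B^2)-A^2\circ B^2
\]
whenever it contains $A$ and $B$. For such $A,B$ the operators $AB$,
$(AB)(AB)^*=AB^2A$ and $(AB)^*(AB)=BA^2B$ all lie in $\D$; that is, $AB\in\A$.
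Since $\A$ is spanned by its self-adjoint elements, it is an algebra.
\end{proof}

Positivity alone is not enough. Let $H=\bigoplus_{n\geq1}\mathbb C^2$, write
operators as block matrices $(A_{mn})$, and let $N$ act as the scalar $n$ on the
$n$th summand. With $\top$ denoting the transpose, the maps
\[
\phi_t(A)=e^{-tN/2}Ae^{-tN/2}
+\bigoplus_{n\geq1}\tfrac12(1-e^{-nt})(A_{nn}+A_{nn}^\top)
\]
are normal, unital and positive. They multiply an off-diagonal block $A_{mn}$ by
$e^{-(m+n)t/2}$, fix the symmetric part of $A_{nn}$, and multiply its
antisymmetric part by $e^{-nt}$. So they form a semigroup with weakly continuous
orbits. The self-adjoint unitaries
\[
X=\bigoplus_n\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Y=\bigoplus_n\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
are fixed by $\phi$, and hence belong to $\A$. But the diagonal blocks of $XY$
are antisymmetric unitaries, so $\|L_t(XY)\|=1/t$ and $XY\notin\D$.

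\section{The symbol: earlier work and positivity}

The expression \eqref{S} comes from the theory of bounded generators. For
$B=\one$ it is Lindblad's dissipation function \cite{L1} of the map $L_t$. The
three-variable form belongs to the cohomological treatment of such generators
\cite{L2,EL}, and \eqref{pos} is an instance of conditional complete positivity
in the sense of Evans and Lewis \cite{EL}. Controlling mixed products by squares
through a positive form is familiar from Choi's work on multiplicative domains
\cite{Ch}, and polarization is used in \cite{Arv} as well. What is added here is
the use of an arbitrary middle variable $B$ to run an induction on the length of
a product.

The only earlier proof of Theorem A that we know is Arveson's; the later papers
\cite{AZ,Ho} refer to \cite{Arv} for the domain algebra. After Lemma 1, that proof
dilates each map as $\phi_t=V_t^*\pi_t(\cdot)V_t$ and introduces the seminorms
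$t^{-1/2}\|[V_tV_t^*,\pi_t(X)]\|$. It evaluates them in terms of the defects in
the Schwarz inequality, shows that their boundedness is necessary and sufficient
for an element of $\D$ to lie in $\A$, and then treats sums and products, the
latter by a Leibniz estimate and polarization. In section 1 the dilations, the
seminorms, the second description of $\A$ and the Leibniz estimate are all
absent, and sums need no separate treatment.

Finally, \eqref{pos} also accounts for the other general result of the preprint
version of \cite{Arv}, which concerns the symbol of $L$. Let $\Omega^1(\A)$ be the
kernel of the multiplication map $\A\otimes\A\to\A$, with involution
$(X\otimes Y)^*=Y^*\otimes X^*$. Put $dX=\one\otimes X-X\otimes\one$, so that
$(dX)^*=-d(X^*)$. The elements $dX\cdot B$, with $X,B\in\A$, span
$\Omega^1(\A)$. The \emph{symbol} is the $\A$-bimodule map
$\sigma_L:\Omega^1(\A)\otimes_\A\Omega^1(\A)\to\BH$ determined by
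\[
\sigma_L(d(X^*)\,dY)=L(X^*Y)-X^*L(Y)-L(X^*)Y=\lim_{t\to0+}S_t(X,\one,Y).
\]
A comparably short proof of the next statement, phrased as conditional complete
positivity, is in \cite[Section 3]{AZ}.

\begin{proposition}[Arveson]
Let $\phi$ be a $CP$-semigroup. If $\omega_1,\dots,\omega_n\in\Omega^1(\A)$ and
$\xi_1,\dots,\xi_n\in H$, then
\[
\sum_{i,j}\langle\sigma_L(\omega_j^*\omega_i)\xi_i,\xi_j\rangle\leq0.
\]
\end{proposition}

\begin{proof}
Write $\omega_i=\sum_{p=1}^m dX_p\cdot B_{pi}$ and put
$\eta_p=\sum_iB_{pi}\xi_i$. The sum in question equals
\[
-\lim_{t\to0+}\sum_{p,q}\langle S_t(X_q,\one,X_p)\eta_p,\eta_q\rangle.
\]
Apply \eqref{pos} to $\phi_t$ acting entrywise on $m\times m$ matrices, taking for
$B$ the identity and for $Z$ the matrix with first row $(X_1,\dots,X_m)$ and zeros
elsewhere. It says that the matrix $\big(S_t(X_q,\one,X_p)\big)_{q,p}$ is
positive, which gives the inequality.
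\end{proof}

\end{document}
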